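# The Cost of Closing the Loop: Exact Minimax Limits for Causal Inference under Treatment–Confounder Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Closed-loop experiments, which are common in optogenetics and mobile health, assign treatment in response to behavior that earlier treatments have changed. The inverse probability weights that correct for this feedback become unstable over long windows, so analysts shorten the window or report excursion effects instead. Without feedback, assuming that treatments do not interact makes long windows tractable. We show that with feedback it does not. For the effect of one treatment on an outcome $\Gamma$ timepoints later, under additive potential outcomes and a known protocol, we 1) derive the exact limiting minimax error at every sample size $n=e^{r\Gamma+o(\Gamma)}$, and attain it with partially stabilized weights, 2) show that a rescaled excursion effect estimator, with no correction for later treatments, is minimax at all subexponential sample sizes, 3) prove that the threshold for consistent estimation is $e^{C\Gamma}$, with $C$ a Chernoff information of the design, even if each subject responds to at most one timepoint, and 4) give finite-sample exponential lower bounds for arbitrary covariate processes with sustained feedback, and for analyses that pool overlapping windows. Under arbitrarily weak feedback, always-versus-never effects near $+1$ and near $-1$ can require exponentially many subjects to tell apart.

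*Keywords:* marginal structural models, excursion effects, closed-loop designs, minimax estimation, stabilized weights, optogenetics

## 1 Introduction

In a closed-loop optogenetics experiment, an animal's behavior determines when a laser may stimulate its neurons. For example, the laser might fire with probability $0.75$ whenever a mouse adopts a target pose, and never otherwise (Markowitz et al., 2023). An investigator may then ask how much one stimulation changes behavior $\Gamma$ timepoints later. Comparing stimulated and unstimulated occasions does not isolate this effect. The first stimulation changes later poses, later poses trigger later stimulations, and the comparison includes their effects too.

Marginal structural models (MSMs) remove this treatment–confounder feedback by weighting (Robins et al., 2000), but the weights are products over timepoints and quickly become unusable. Loewinger, Levis and Pereira (2024) therefore restrict attention to short windows, and replace delivered stimulations with stimulation opportunities. They note that effects of static treatment sequences would be easier to interpret, and recommend open-loop designs where possible. This leaves a basic question: how much can a closed-loop experiment reveal about static effects at long lags, by any method?

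There is a natural reason for optimism. Long windows involve exponentially many treatment sequences, and familiar hard examples hide the effect in a high-order interaction among treatments. If each subject's outcome is additive in the treatments, then a linear MSM is correct, and an open-loop experiment estimates it with polynomially many subjects. One might expect a well-chosen estimator to do the same in closed loop.

We prove that no such estimator exists, and determine exactly what can be achieved. Suppose that outcomes lie in $[0,1]$ and that the protocol moves the treatment probability between $p_0$ and $p_1$. With $n=e^{r\Gamma+o(\Gamma)}$ subjects, the minimax error under additivity converges to
$$
\frac{g(r)}{1+g(r)},
$$
where $g(r)$ is the gap between the Kullback–Leibler balls of radius $r$ around $p_0$ and $p_1$. For $(p_0,p_1)=(0,0.75)$, the error is $3/7$ at every subexponential sample size, and it vanishes only when $n$ reaches $4^{\Gamma+o(\Gamma)}$.

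Specifically, we (1) propose an estimator that attains this curve, (2) prove the matching lower bound, (3) show that the threshold is the same for a wide range of outcome models, and (4) establish exponential lower bounds for general designs, sustained treatment effects, and long recordings. The main new tool is a betting construction. It lets later treatments cancel an earlier effect exactly, outside an exponentially rare event, although no subject has any treatment interaction.

Section 2 gives notation and reviews related work, and Section 3 defines the estimands. Section 4 states the main results. Section 5 evaluates them for common designs, Section 6 draws design recommendations, and Section 7 concludes. All proofs are in the Appendices.

## 2 Preliminaries

### 2.1 Notation, Designs and Terminology

**Notation.** We index a window so that the treatment of interest occurs at $t=0$. For each of $n$ independent subjects we observe $(X_0,A_0,\ldots,X_\Gamma,A_\Gamma,Y)$, where $X_t$ are covariates, $A_t\in\{0,1\}$ is treatment, and $Y$ is the outcome. Earlier history is absorbed into $X_0$, and intermediate outcomes into the $X_t$. Overbars denote histories, $H_t=(\overline X_t,\overline A_{t-1})$, and $\mathcal F_t=\sigma(\overline X_t,\overline A_t)$. We call $(\overline X_\Gamma,\overline A_\Gamma)$ the *path*. We write $\mathbb P_n$ for the sample mean, $\mathrm{TV}$ for total variation distance, and $\mathrm{KL}(q\|p)$ for the divergence between Bernoulli laws.

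**Designs and populations.** A *design* is a known collection of treatment probabilities $\pi_t=\pi_t(H_t)$. A *population* is a law for an unobserved variable $U$ that determines all counterfactual covariates $X_t(\overline a_{t-1})$ and outcomes $Y(\boldsymbol a)$, where $\boldsymbol a=(a_0,\ldots,a_\Gamma)$. Given $(U,H_t)$, treatment is drawn as $A_t\sim\mathrm{Bernoulli}(\pi_t)$, and we observe $X_t=X_t(\overline A_{t-1})$ and $Y=Y(\overline A_\Gamma)$. Consistency and sequential randomization thus hold by construction. Distances between populations refer to the laws of one subject's observed data.

### 2.2 Background and Relevant Literature

The instability of longitudinal weights is well known; Michael et al. (2024) compute exponentially growing second moments in Markov examples. Remedies include stabilization (Robins et al., 2000), trading balance against weight dispersion (Kallus and Santacatterina, 2021), and targeting interventions closer to the protocol (Kennedy, 2019). Excursion effects (Boruvka et al., 2018) and their distal versions (Qian, 2025) can leave later treatments to the protocol. Qian shows in an additive example that they then include effects transmitted through later eligibility. McClean and Díaz (2025) raise a similar concern about dynamic interventions, and propose weighted contrasts of static sequences.

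The closest lower bounds concern off-policy evaluation. Without Markov structure, efficiency bounds typically grow exponentially with the horizon (Jiang and Li, 2016; Kallus and Uehara, 2020). Hu and Wager (2023) obtain minimax rates for mixing hidden-state systems, and Jajoo (2026) proves exponential hardness under strong coverage conditions. These models permit interactions. The hard instances in the last two papers reveal the target only after a long run of one action.

When all treatments are assigned without intermediate feedback, additivity reduces exponential variance to polynomial variance (Swaminathan et al., 2017; Cortez-Rodriguez et al., 2023). In observational panels, feedback combined with heterogeneous coefficients can destroy identification (Chamberlain, 2022; see Bonhomme, 2025). In our setting treatment is randomized and the effect is identified, so the question is its statistical cost.

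Our upper bound uses the principle of Chatterjee and Diaconis (2018) that importance sampling needs about $e^{\mathrm{KL}}$ draws. The lower bounds use Le Cam's two-point method, and draw on the classical link between rare events and betting strategies (Shafer and Vovk, 2019).

## 3 Target Estimands

### 3.1 Static Effects

Our target is the effect of the first treatment with all later treatments held fixed,
$$
\tau=\mathbb E\{Y(1,a_1,\ldots,a_\Gamma)-Y(0,a_1,\ldots,a_\Gamma)\}.
$$
We consider three nested models, all with $Y(\boldsymbol a)\in[0,1]$ and unrestricted covariates.

- In $\mathcal M_{\rm full}$, the expectation above does not depend on $(a_1,\ldots,a_\Gamma)$.
- In $\mathcal M_{\rm add}$, every subject is additive: $Y(\boldsymbol a)=\alpha(U)+\sum_{t=0}^\Gamma\beta_t(U)a_t$.
- In $\mathcal M_{\rm one}$, every subject's response function $Y(\cdot)$ is one of $0,1,a_0,\ldots,a_\Gamma$.

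In $\mathcal M_{\rm add}$ the linear MSM is correct and $\tau=\mathbb E\beta_0$. The range restriction implies $\sum_t|\beta_t|\le1$. In $\mathcal M_{\rm one}$, each outcome responds to at most one timepoint, and treatment never lowers it.

### 3.2 Excursion Effects

For a protocol $\widetilde\pi=(\widetilde\pi_1,\ldots,\widetilde\pi_\Gamma)$, let $\widetilde{\mathbb E}^a$ denote expectation when $A_0$ is set to $a$ and later treatments follow $\widetilde\pi$. Define
$$
\psi(\widetilde\pi)=\widetilde{\mathbb E}^1Y-\widetilde{\mathbb E}^0Y .
$$
Then $\psi(\pi)$ is the usual lagged excursion effect. If $\widetilde\pi$ is a constant probability, then $\psi(\widetilde\pi)=\tau$ throughout $\mathcal M_{\rm full}$. The next result covers protocols between these two.

**Proposition 3.1.** *Suppose that all $\widetilde\pi_t$ take values in a fixed interval of length $g$. Then, throughout $\mathcal M_{\rm add}$,*
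$$
\left|\frac{\psi(\widetilde\pi)}{1+g}-\tau\right|\le\frac{g}{1+g}.
$$

The bound does not depend on $\Gamma$. It suggests removing only as much feedback as the sample can support.

## 4 Estimation and Minimax Optimality

Sections 4.1 and 4.2 use the following assumptions, with constants that stay fixed as $\Gamma$ grows.

**Assumption 4.1.** *Design bounds:* $c\le\pi_0\le1-c$ and $p_0\le\pi_t\le p_1$ for $t\ge1$, where $c>0$ and $0\le p_0<p_1<1$.

**Assumption 4.2.** *Closed loop:* for each $t\ge1$ there are covariate values $x_t^0,x_t^1$ such that $\pi_t=p_j$ whenever $X_t=x_t^j$.

The case $p_0=0$ is a design with availability restrictions, analyzed among subjects available at $t=0$. Under Assumption 4.1, $\tau$ is identified, because withholding all later treatments always has positive probability.

### 4.1 Partially Stabilized Weights

Let
$$
C=\min_{q\in[0,1]}\max\{\mathrm{KL}(q\|p_0),\mathrm{KL}(q\|p_1)\}
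$$
be the Chernoff information between the two treatment probabilities, and let $q^*$ be the minimizer. If $p_0=0$, then $q^*=0$ and $C=-\log(1-p_1)$. For $r\in[0,\infty]$, define
$$
q_0(r)=\max\{q\in[p_0,q^*]:\mathrm{KL}(q\|p_0)\le r\},\qquad
q_1(r)=\min\{q\in[q^*,p_1]:\mathrm{KL}(q\|p_1)\le r\},
$$
and $g(r)=q_1(r)-q_0(r)$. The function $g$ is continuous, starts at $g(0)=p_1-p_0$, and is zero exactly when $r\ge C$.

Let $\pi_t^r$ be $\pi_t$ clipped to $[q_0(r),q_1(r)]$. We place the clipped probabilities in the *numerator* of the weights:
$$
W_r=\prod_{t=1}^\Gamma\left(\frac{\pi^r_t}{\pi_t}\right)^{A_t}\left(\frac{1-\pi^r_t}{1-\pi_t}\right)^{1-A_t},\qquad
\xi=\frac{A_0}{\pi_0}-\frac{1-A_0}{1-\pi_0}.
$$
The proposed estimator is
$$
\widehat\tau_r=\frac{\widehat\psi_r}{1+g(r)},\qquad \widehat\psi_r=\mathbb P_n\{\xi W_r(Y-\tfrac12)\}.
$$
At $r=0$ the weight is one, and $\widehat\psi_0$ estimates the usual excursion effect. At $r\ge C$ we recover a stabilized MSM estimator with numerator $q^*$.

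**Proposition 4.3.** *Suppose Assumption 4.1 holds and $Y\in[0,1]$. There is a constant $B=B(p_0,p_1)$ such that, whenever $d=\log n-r\Gamma\ge0$,*
$$
\mathbb E|\widehat\psi_r-\psi(\pi^r)|\le3\sqrt{\frac{\varepsilon}{2c}},\qquad
\varepsilon=\exp\left(-\min\left\{\frac d2,\frac{d^2}{4B\Gamma}\right\}\right).
$$
*For $r=0$, the bound also holds with $\varepsilon=1/n$.*

### 4.2 The Exact Minimax Error

Write $R_{n,\Gamma}(\mathcal M)=\inf_{\widehat\tau}\sup_{\mathcal M}\mathbb E|\widehat\tau-\tau|$, where the infimum is over all estimators. The following is our main result.

**Theorem 4.4.** *Suppose Assumptions 4.1–4.2 hold. Let $n,\Gamma\to\infty$ with $\Gamma^{-1}\log n\to r\in[0,\infty]$. Then*
$$
R_{n,\Gamma}(\mathcal M_{\rm add})\longrightarrow\frac{g(r)}{1+g(r)} .
$$
*The limit is attained by $\widehat\tau_{r_n}$ with $r_n=\max\{0,(\log n-\Gamma^{2/3})/\Gamma\}$. If $r=0$, it is also attained by $\widehat\tau_0$.*

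The case $r=0$ includes every polynomial sample size. There, the rescaled excursion effect estimator is minimax for the static effect, although it ignores every covariate and treatment after $t=0$. The g-formula, doubly robust methods and balancing weights cannot improve on its limiting worst-case error.

The same curve governs confidence intervals. By Propositions 3.1 and 4.3 and Markov's inequality, the interval centered at $\widehat\tau_r$ with half-width $g(r)/\{1+g(r)\}+3\alpha^{-1}\sqrt{\varepsilon/(2c)}$ has coverage at least $1-\alpha$ throughout $\mathcal M_{\rm add}$. The two populations constructed in Appendix C.2 show that, for $\alpha<1/2$, no valid fixed-length interval has a smaller limiting length.

**Corollary 4.5.** *In the setting of Theorem 4.4, let $\mathcal M$ be any model with $\mathcal M_{\rm one}\subseteq\mathcal M\subseteq\mathcal M_{\rm full}$. If $r>C$, then $R_{n,\Gamma}(\mathcal M)\to0$. If $r<C$, then*
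$$
\liminf R_{n,\Gamma}(\mathcal M)\ge\frac{g(r)}{2\{1+g(r)\}}>0 .
$$

Thus $n$ subjects support consistent estimation up to a lag of about $(\log n)/C$. Assuming that individual responses are additive, monotone or sparse does not extend this horizon to first order, and neither does assuming all three.

### 4.3 General Designs and Covariate Processes

We now drop Assumptions 4.1–4.2. Fix any design and any kernels for $X_0$ and for $X_t$ given $\mathcal F_{t-1}$. Let $\mathbb P^\circ$ be the resulting law of the path. We measure feedback by
$$
\overline\pi_t=\mathbb E^\circ(\pi_t\mid\mathcal F_{t-1}),\qquad
\rho_t=\mathbb E^\circ\{(\pi_t-\overline\pi_t)_+\mid\mathcal F_{t-1}\}.
$$
For example, if a subject is available with conditional probability $\lambda_t$ and is then treated with probability $p$, we have $\rho_t=p\lambda_t(1-\lambda_t)$.

**Theorem 4.6.** *For every $\rho>0$, there are populations $P_0,P_1\in\mathcal M_{\rm one}$, both with path law $\mathbb P^\circ$, with the following properties. Under $P_0$, no subject's outcome depends on $a_0$. Under $P_1$, $\tau=\rho/(4+\rho)$. Moreover,*
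$$
\mathrm{TV}(P_0,P_1)\le e^{-\rho^2\Gamma/2}+\mathbb P^\circ\Big(\sum_{t=1}^\Gamma\rho_t<\rho\Gamma\Big).
$$

This bound applies even if the covariate process is known. When $\rho_t\ge\rho$ for all $t$, any level-$\alpha$ test of the sharp null that $a_0$ has no direct effect has power at most $\alpha+ne^{-\rho^2\Gamma/2}$ at $P_1$. The statement concerns all tests, so reweighting the estimand cannot circumvent it.

The loss is larger for the sustained effect $\tau_{\rm tot}=\mathbb E\{Y(1,\ldots,1)-Y(0,\ldots,0)\}$.

**Theorem 4.7.** *Let $\Gamma$ be even, and suppose that $\overline\pi_t=1/2$ and $\rho_t\ge\rho>0$ for all $t\ge1$. For every $\epsilon\in(0,1)$, there are populations $P_+,P_-\in\mathcal M_{\rm add}$, both with path law $\mathbb P^\circ$, such that*
$$
\tau_{\rm tot}(P_\pm)=\pm(1-\epsilon),\qquad \mathrm{TV}(P_+,P_-)\le3e^{-\epsilon^2\rho^2\Gamma/16}.
$$

Compare this with an open-loop design that uses fair coins. There, $4\,\mathbb P_n\{(Y-\frac12)\sum_t(A_t-\frac12)\}$ is unbiased for $\tau_{\rm tot}$ throughout $\mathcal M_{\rm add}$, with variance at most $(\Gamma+1)/n$ (cf. Cortez-Rodriguez et al., 2023). Now let independent, symmetric binary covariates move the probabilities to $0.49$ or $0.51$. Theorem 4.7 implies that the minimax error tends to one at every subexponential sample size. This is the worst-case error of always reporting zero.

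### 4.4 Pooling across Timepoints

Optogenetics studies record an outcome at each of $T$ timepoints and pool overlapping windows under a stationary model. The exponential cost persists in this setting.

**Theorem 4.8.** *Let $A_t\sim\mathrm{Bernoulli}\{\pi(X_t)\}$ for $t=1,\ldots,T$, with $T>\Gamma$. Suppose that $\rho=\mathbb E\{X\pi(X)\}>0$ for $X\sim\mathcal N(0,1)$. There are two populations, with $\tau=\rho/2$ and $\tau=-\rho/2$, in which the observed $X_t$ are independent standard normals and*
$$
Y_t(\boldsymbol a)=\tau(a_{t-\Gamma}-\tfrac12)+\Gamma^{-1/2}\sum_{u=t-\Gamma+1}^{t}b_{u,t}\,a_u+\epsilon_t,\qquad \Gamma<t\le T,
$$
*where all $b_{u,t}$ and $\epsilon_t$ are independent standard normals. The two laws of the complete records of $n$ subjects are within total variation distance $\sqrt{nT}\,e^{-\rho^2\Gamma/24}$.*

With fair coins, the same outcome model allows estimation of $\tau$ with variance at most $8/\{n(T-\Gamma)\}$, by averaging $4Y_t(A_{t-\Gamma}-\frac12)$. In closed loop, the total recording length $nT$ must be exponential in the lag to determine even the sign of $\tau$.

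## 5 Numerical Illustration

Table 1 evaluates Theorem 4.4 for three designs. The last three columns give the base $e^r$ such that $e^{r\Gamma+o(\Gamma)}$ subjects are necessary and sufficient for the stated limiting error.

| $(p_0,p_1)$ | Error at subexponential $n$ | Base for error $0.2$ | Base for error $0.1$ | Base for error $0$ |
|---|---|---|---|---|
| $(0,\,0.75)$ | $3/7$ | 1.73 | 2.50 | 4 |
| $(0,\,0.5)$ | $1/3$ | 1.14 | 1.41 | 2 |
| $(0.25,\,0.75)$ | $1/3$ | 1.04 | 1.09 | 1.15 |

*Table 1: Limiting minimax errors and sample size bases under additivity.*

The first row uses the stimulation probability of the study reanalyzed by Loewinger et al. (2024), and the second uses the probability they recommend. The entries are worst cases over covariate processes. In that study a pose cannot occur at consecutive timepoints, and such restrictions can lower the base. Theorem 4.6 still applies under them.

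## 6 Proposals for the Optogenetics Community

Our results support the preference of Loewinger et al. (2024) for open-loop designs. When long-lag static effects are of interest, that choice can reduce the required sample from exponential to polynomial size.

If a closed loop is scientifically necessary, we suggest allowing some stimulation outside the trigger condition. The last two rows of Table 1 have the same contrast $p_1-p_0$, but thresholds of about $2^\Gamma$ and $1.15^\Gamma$. Alternatively, investigators can select a fraction $\omega$ of windows at random, in advance, and withhold stimulation after $t=0$ in those windows. They then estimate $\tau$ without bias, with variance of order $1/(\omega n)$.

For data already collected under a design with sustained feedback, we suggest reporting the lagged excursion effect together with the bias bound of Proposition 3.1, where additivity is plausible. An interval for $\tau$ that is much narrower at long lags must rely on further assumptions or be short only for some populations.

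## 7 Discussion

We have determined the exact limiting minimax error for a long-lag static effect under additivity in a closed-loop experiment. Feedback and heterogeneous effects together produce an exponential cost, without treatment interactions, unmeasured treatment confounding or model misspecification. The result also gives excursion effects an optimality property: at subexponential sample sizes, their rescaled estimators are minimax for the static effect.

The results are worst-case statements. Our populations let covariates depend on unobserved effect sizes in a way that changes with the history. Assumptions that exclude such dependence, such as a fully observed Markov state, can permit faster estimation. The exact curve is proved for one bounded outcome per window as $\Gamma\to\infty$. We do not claim that the exponents in Theorems 4.6–4.8 are sharp, and the exact curve for $\tau_{\rm tot}$ remains open.

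# Appendices

## A Illustration of Treatment–Confounder Feedback

Let $V_1,\ldots,V_\Gamma$ be independent fair signs, let $\tau\in(0,1)$, and set
$$
Y(\boldsymbol a)=\tfrac12+\tau(a_0-\tfrac12)+\frac{1-\tau}{\Gamma}\sum_{t\ge1}V_t(a_t-\tfrac12).
$$
Suppose that the covariate triggers probability $p_1$ when $V_t(2A_0-1)<0$, and $p_0$ otherwise. The first treatment then steers later treatments toward moments at which they lower the outcome. The excursion effect is $\tau-(1-\tau)(p_1-p_0)$, which vanishes at $\tau=g(0)/\{1+g(0)\}$.

This cancellation holds only on average, and the remaining fluctuations in $Y$ reveal $\tau$. Appendix C instead continues the steering until the conditional mean effect has been cancelled exactly, and then stops. The effect remains visible only on paths where the cancellation is not completed in time.

## B Proofs of Estimation Results

**Proof of Proposition 3.1.** Conditioning on $U$ gives
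$$
\psi(\widetilde\pi)-\tau=\sum_{t\ge1}\mathbb E\big[\beta_t\{\widetilde{\mathbb E}^1(A_t\mid U)-\widetilde{\mathbb E}^0(A_t\mid U)\}\big].
$$
Each difference in braces is at most $g$ in absolute value. Also, $\sum_{t\ge1}\mathbb E|\beta_t|\le1-|\tau|$. Hence $|\psi(\widetilde\pi)-(1+g)\tau|\le g(1-|\tau|)+g|\tau|=g$. ∎

**Proof of Proposition 4.3.** Take $\widetilde\pi=\pi^r$ and $W=W_r$. Each factor of $W$ is at most $\Lambda=\max\{(1-p_1)^{-1},p_0^{-1}\}$. The second entry is omitted if $p_0=0$, since then $\pi_t^r\le\pi_t$. For nonnegative or bounded $f$, a change of measure gives
$$
\mathbb E(|\xi|Wf)=\widetilde{\mathbb E}^1f+\widetilde{\mathbb E}^0f .
$$
Likewise, $V=\xi W(Y-\frac12)$ has mean $\psi(\pi^r)$.

Let $\varepsilon'=\max_a\widetilde{\mathbb E}^a\min(1,W/n)$. Splitting $V$ according to whether $W\le n$,
$$
\mathbb E|\mathbb P_nV-\mathbb EV|
\le\sqrt{\frac{\mathbb E(V^2;W\le n)}{n}}+2\,\mathbb E(|V|;W>n)
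\le\sqrt{\frac{\varepsilon'}{2c}}+2\varepsilon'
\le3\sqrt{\frac{\varepsilon'}{2c}} .
$$
If $r=0$, then $W=1$ and $\varepsilon'=1/n$.

In general, let $\ell_t$ be the logarithm of the $t$-th factor of $W$. By the definition of the clipping interval, $\widetilde{\mathbb E}^a(\ell_t\mid H_t)=\mathrm{KL}(\pi^r_t\|\pi_t)\le r$. Since $x\log^2x\le1$ on $[0,1]$, we also have $\widetilde{\mathbb E}^a(\ell_t^2\mid H_t)\le1+\log^2\Lambda$. Set $B=\Lambda(1+\log^2\Lambda)/2$. The inequality $e^x\le1+x+x^2e^{x_+}/2$ gives
$$
\widetilde{\mathbb E}^a(e^{s\ell_t}\mid H_t)\le e^{sr+s^2B},\qquad s\in[0,1].
$$
As $\min(1,x)\le x^s$, it follows that $\varepsilon'\le\exp(-sd+s^2B\Gamma)$. Take $s=\min\{1,d/(2B\Gamma)\}$. ∎

**Upper bounds in Theorem 4.4 and Corollary 4.5.** Either $r_n=0$ or $\log n-r_n\Gamma=\Gamma^{2/3}$. In both cases the bound in Proposition 4.3 tends to zero. Since $g(r_n)\to g(r)$, Proposition 3.1 gives the upper bound in Theorem 4.4. The same argument applies to $\widehat\tau_0$ when $r=0$. If $r>C$, then eventually $\pi^{r_n}_t\equiv q^*$ and $g(r_n)=0$, so $\psi(\pi^{r_n})=\tau$ throughout $\mathcal M_{\rm full}$. ∎

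## C Proofs of Lower Bounds

We use the two-point inequality: if the targets in two populations $P,P'$ differ by $2\delta$, then every estimator has mean absolute error at least
$$
\delta\{1-n\,\mathrm{TV}(P,P')\} \tag{1}
$$
in one of them. This follows by integrating the triangle inequality against the minimum of the two sample densities.

### C.1 Two Constructions

Fix a path law $\mathbb P^\circ$ as in Section 4.3. For $t\ge1$, define
$$
S_t=\mathbf 1(\pi_t>\overline\pi_t),\qquad \lambda_t=\mathbb P^\circ(S_t=1\mid\mathcal F_{t-1})<1,\qquad D_t=S_t-\lambda_t .
$$
Then $\mathbb E^\circ(D_t\mid\mathcal F_{t-1})=0$ and $\mathbb E^\circ(A_tD_t\mid\mathcal F_{t-1})=\rho_t$.

Call $w=1+\sum_{t=1}^\Gamma\varphi_tD_t$ a *tilt* if each $\varphi_t$ is bounded and $\mathcal F_{t-1}$-measurable, and all partial sums $w^{(t)}=1+\sum_{s\le t}\varphi_sD_s$ are nonnegative. A *type* consists of a mass $m_j\ge0$, a binary response function $f_j(\boldsymbol a)$, and a tilt $w_j$.

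**Lemma C.1.** *Given finitely many types with total mass one, there is a population in which a fraction $m_j$ of subjects has $Y(\cdot)=f_j$, and in which the path and outcome $y\in\{0,1\}$ have density $h/2+(2y-1)\mu$ relative to $\mathbb P^\circ$ and counting measure. Here*
$$
h=\sum_jm_jw_j,\qquad \mu=\sum_jm_jw_j\{f_j(\overline A_\Gamma)-\tfrac12\}.
$$
*Two such populations with the same $h$ are at total variation distance $\mathbb E^\circ|\mu-\mu'|$.*

*Proof.* Draw the type first. For type $j$, draw $X_0$ from its reference law. For $t\ge1$, draw $X_t$ from its reference kernel multiplied by $w_j^{(t)}/w_j^{(t-1)}$, leaving the kernel unchanged if the denominator is zero. This ratio is a nonnegative function of $H_t$ with conditional mean one, so it defines a kernel. Let $U$ contain the type and the random numbers used for these draws. Treatments follow the design. The ratios telescope, so the path has density $w_j$ given type $j$. Summing over types proves the claims. ∎

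The *complement* of such a population replaces each $f_j$ by $1-f_j$. It has the same $h$, and it reverses the signs of $\mu$, $\tau$ and $\tau_{\rm tot}$.

Next we define a bet that aims to lose one unit of capital exactly. Fix $\eta>0$, $\kappa\in[0,1)$ and a starting time $k<\Gamma$. Set $L=\Gamma-k$, $Z_t=(A_t-\kappa)D_t$ and $G_k=1$. For $t>k$, let
$$
\gamma_t(1)=\min\Big\{\eta,\frac{G_{t-1}}{(1-\kappa)(1-\lambda_t)}\Big\},\qquad
\gamma_t(0)=\min\Big\{\eta,\frac{G_{t-1}}{\kappa\lambda_t}\Big\},\qquad
G_t=G_{t-1}-\gamma_t(A_t)Z_t .
$$
If $\kappa\lambda_t=0$, set $\gamma_t(0)=0$. In that case $Z_t=0$ almost surely on $\{A_t=0\}$. Both stakes are $\mathcal F_{t-1}$-measurable.

**Lemma C.2.** *(a) Almost surely $0\le G_\Gamma\le1+\eta L$, and $G_\Gamma>0$ implies $\sum_{t>k}Z_t<1/\eta$.*

*(b) If $\kappa=0$ and $\eta=2/(\rho L)$, then $\mathbb P^\circ(G_\Gamma>0,\ \sum_{t>k}\rho_t\ge\rho L)\le e^{-\rho^2L/2}$.*

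*Proof.* The variable $Z_t$ can be positive only when $A_t=S_t$, and its value is then the denominator in $\gamma_t(A_t)$. Thus $G_t\ge0$, and zero is absorbing. Each increment is at most $\eta$ in absolute value.

Suppose $G_\Gamma>0$. Whenever $Z_t>0$ the stake must equal $\eta$, since otherwise $G_t=0$. Whenever $Z_t\le0$ the stake is at most $\eta$. Hence $\gamma_t(A_t)Z_t\ge\eta Z_t$ at every step, and $0<G_\Gamma\le1-\eta\sum Z_t$. This proves (a).

In (b), the $Z_t-\rho_t$ are martingale differences, each conditionally confined to an interval of length one. On the stated event their sum is below $-\rho L/2$. The Azuma–Hoeffding inequality bounds the probability by $\exp\{-2(\rho L/2)^2/L\}$. ∎

### C.2 Lower Bound in Theorem 4.4

There is nothing to prove if $r\ge C$. Otherwise fix $r'\in(r,C)$ and $g_*\in(0,g(r'))$, and write $q_j=q_j(r')$.

Under $\mathbb P^\circ$, fix $X_0$ and let each later $X_t$ equal $x_t^1$ with probability $\lambda$ and $x_t^0$ otherwise, independently of the past. Then $S_t=\mathbf 1(X_t=x_t^1)$ and $\lambda_t=\lambda$. The $Z_t$ are independent and identically distributed.

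**Step 1: choice of the bet.** We claim that there are $\lambda,\kappa\in(0,1)$ and $\theta>0$, not depending on $\Gamma$, such that
$$
\mathbb E^\circ e^{-\theta Z_t}\le\exp\{-\theta\lambda(1-\lambda)g_*-r'\}. \tag{2}
$$
We choose $\theta_0,\theta_1>0$ and set $\theta=\theta_0+\theta_1$ and $\lambda=\theta_0/\theta$. Then $\theta Z_t$ equals $\theta_1(A_t-\kappa)$ if $S_t=1$, and $-\theta_0(A_t-\kappa)$ if $S_t=0$.

For $A\sim\mathrm{Bernoulli}(p)$ and $s=\operatorname{logit}q-\operatorname{logit}p$, direct calculation gives $\mathbb Ee^{sA}=\exp\{sq-\mathrm{KL}(q\|p)\}$. Take $\theta_1=\operatorname{logit}p_1-\operatorname{logit}q_1$. Since $\mathrm{KL}(q_1\|p_1)=r'$,
$$
\mathbb E^\circ(e^{-\theta Z_t}\mid S_t=1)=\exp\{-\theta_1(q_1-\kappa)-r'\}.
$$

If $p_0>0$, take $\theta_0=\operatorname{logit}q_0-\operatorname{logit}p_0$, so that
$$
\mathbb E^\circ(e^{-\theta Z_t}\mid S_t=0)=\exp\{-\theta_0(\kappa-q_0)-r'\}.
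$$
With $\kappa=(1-\lambda)q_1+\lambda q_0$, both exponents equal $-\theta\lambda(1-\lambda)g(r')-r'$. This gives (2).

If $p_0=0$, then $g(r')=q_1$. Take $\kappa=q_1-g_*$ and $\theta_0=(\theta_1g_*+r')/\kappa$. Here $A_t=0$ whenever $S_t=0$, so both conditional expectations equal $\exp(-\theta_1g_*-r')$. Since $\theta\lambda(1-\lambda)\le\theta_1$, (2) again follows.

Run the bet from $k=0$ with $\eta=1/\{\Gamma\lambda(1-\lambda)g_*\}$. Lemma C.2(a), Markov's inequality and (2) give
$$
\mathbb P^\circ(G_\Gamma>0)\le e^{\theta/\eta}\big(\mathbb E^\circ e^{-\theta Z_1}\big)^\Gamma\le e^{-r'\Gamma}. \tag{3}
$$

**Step 2: decomposition of the capital.** Write $\gamma_t(A_t)(A_t-\kappa)=b_t(A_t-\frac12)+u_t$, where
$$
b_t=(1-\kappa)\gamma_t(1)+\kappa\gamma_t(0)\in[0,\eta],\qquad
u_t=\tfrac12\{(1-\kappa)\gamma_t(1)-\kappa\gamma_t(0)\}\in[-\tfrac\eta2,\tfrac\eta2].
$$
With $M_t=\sum_{s\le t}u_sD_s$, we have
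$$
G_\Gamma=1-\sum_{t=1}^\Gamma b_tD_t(A_t-\tfrac12)-M_\Gamma . \tag{4}
$$
To represent the last term using little mass, let $v=\eta\sqrt\Gamma/4=O(\Gamma^{-1/2})$ and
$$
N_t=v+\frac{M_t^2-\lambda(1-\lambda)\sum_{s\le t}u_s^2}{2v}.
$$
The subtracted quantity is at most $v^2$, so $N_t\ge v/2+M_t^2/(2v)\ge|M_t|$. Since $D_t^2-\lambda(1-\lambda)=(1-2\lambda)D_t$, each increment of $N$ is an $\mathcal F_{t-1}$-measurable multiple of $D_t$. Therefore, with $\sigma=2A_0-1$, both $(N_\Gamma\pm\sigma M_\Gamma)/v$ are tilts.

**Step 3: the population.** Let $\delta=(1+1/g_*+v)^{-1}$. Define $P_+$ by three groups of types.

1. One type has response $a_0$, mass $\delta$ and tilt one. It contributes $\delta\sigma/2$ to $\mu$.

2. For each $t\ge1$, two types have responses $a_t$ and $1-a_t$, each with mass $\delta/(2\Gamma g_*)$. Put
$$
w_t^\uparrow=1+\frac{b_tD_t}{\eta\lambda},\qquad w_t^\downarrow=1-\frac{b_tD_t}{\eta(1-\lambda)}.
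$$
Both are nonnegative, and $w_t^\uparrow-w_t^\downarrow=\Gamma g_*b_tD_t$. The two types receive tilts $(w_t^\downarrow,w_t^\uparrow)$, in that order, when $\sigma=1$, and $(w_t^\uparrow,w_t^\downarrow)$ when $\sigma=-1$. This is allowed because $\sigma$ is $\mathcal F_0$-measurable. Together they contribute $-(\delta\sigma/2)\,b_tD_t(A_t-\frac12)$.

3. Two types have constant responses $1$ and $0$, each with mass $\delta v/2$. Their tilts are $(N_\Gamma-\sigma M_\Gamma)/v$ and $(N_\Gamma+\sigma M_\Gamma)/v$, respectively. Together they contribute $-(\delta\sigma/2)M_\Gamma$.

The masses sum to $\delta(1+1/g_*+v)=1$. Every response is additive, and $\tau(P_+)=\delta$. By (4), $\mu=\delta\sigma G_\Gamma/2$.

**Step 4: conclusion.** Let $P_-$ be the complement of $P_+$. By Lemma C.1, Lemma C.2(a) and (3),
$$
\mathrm{TV}(P_+,P_-)=\delta\,\mathbb E^\circ G_\Gamma\le(1+\eta\Gamma)e^{-r'\Gamma}.
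$$
The product $\eta\Gamma$ is constant and $r'>r$, so $n\,\mathrm{TV}(P_+,P_-)\to0$. Inequality (1) gives $\liminf R_{n,\Gamma}(\mathcal M_{\rm add})\ge g_*/(1+g_*)$. Let $g_*\uparrow g(r')$ and then $r'\downarrow r$. ∎

### C.3 Lower Bound in Corollary 4.5

Start from $P_\pm$ above. Form a population $Q$ by copying the mass and tilt of every type of $P_+$ whose response is $a_t$ or $1-a_t$, for $t\ge0$, and giving the copy response $a_t$. Give the remaining mass response zero and tilt one.

The mixtures $(P_++Q)/2$ and $(P_-+Q)/2$ have $\tau=\delta$ and $\tau=0$. Their distance is $\mathrm{TV}(P_+,P_-)/2$. In either mixture, each type with response $1-a_t$ has its own partner in $Q$, with response $a_t$ and the same mass and tilt. Replace the two responses in each such pair by the constants $0$ and $1$. This changes none of $h$, $\mu$ or $\tau$, and both resulting populations belong to $\mathcal M_{\rm one}$. Apply (1) and take the same limits. ∎

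### C.4 Proof of Theorem 4.6

Run the bet with $k=0$, $\kappa=0$ and $\eta=2/(\rho\Gamma)$. Set
$$
\delta=\frac{\rho}{4+\rho},\qquad m=\frac{1-\delta}{2\Gamma},\qquad \zeta_t=\frac\delta m A_0\gamma_t(1)D_t .
$$
Then $|\zeta_t|\le\delta\eta/m=1$.

In $P_1$, one type has mass $\delta$, response $a_0$ and tilt one. For each $t\ge1$ there are two further types of mass $m$. One has response $a_t$ and tilt $1-\zeta_t$, and the other has response $0$ and tilt $1+\zeta_t$. To obtain $P_0$, replace the response $a_0$ by $0$ and set all tilts to one.

Both populations have $h=1$, so both have path law $\mathbb P^\circ$. Their functions $\mu$ differ by
$$
\delta A_0-m\sum_tA_t\zeta_t=\delta A_0G_\Gamma .
$$
This is a difference of conditional probabilities, so it is at most one. Hence $\mathrm{TV}(P_0,P_1)\le\mathbb P^\circ(G_\Gamma>0)$, and Lemma C.2(b) completes the proof. ∎

### C.5 Proof of Theorem 4.7

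Let $k=\Gamma/2$ and $J=k^{-1}\sum_{t=1}^k(A_t-\frac12)$. Set $s=\epsilon\rho/4$ and $\Phi=(1-\epsilon)J\,\mathbf 1(|J|\le s)$. Run the bet from time $k$ with $\kappa=0$ and $\eta=2/(\rho k)$. For $t>k$, put
$$
m=\frac{\epsilon}{4k},\qquad \zeta_t=\frac{\Phi\,\gamma_t(1)D_t}{2m}.
$$
Then $|\zeta_t|\le s\eta/(2m)=1$.

In $P_+$, each response $a_t$ with $1\le t\le k$ has mass $(1-\epsilon)/k$ and tilt one. For each $t>k$, add four types of mass $m$, with response–tilt pairs
$$
(a_t,\,1-\zeta_t),\quad(0,\,1+\zeta_t),\quad(1-a_t,\,1+\zeta_t),\quad(1,\,1-\zeta_t).
$$
These four types contribute $4m$ to $h$, $-2mA_t\zeta_t$ to $\mu$, and zero to $\tau_{\rm tot}$. Consequently
$$
h=1,\qquad \tau_{\rm tot}=1-\epsilon,\qquad \mu=(1-\epsilon)J-\Phi(1-G_\Gamma).
$$
In particular, $\mu=0$ whenever $|J|\le s$ and $G_\Gamma=0$.

Let $P_-$ be the complement. Since $|\mu|\le1/2$, we have $\mathrm{TV}(P_+,P_-)\le\mathbb P^\circ(\mu\ne0)$. The condition $\overline\pi_t=1/2$ makes $A_1,\ldots,A_k$ independent fair coins. Hoeffding's inequality and Lemma C.2(b) now give
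$$
\mathrm{TV}(P_+,P_-)\le2e^{-2ks^2}+e^{-\rho^2k/2}\le3e^{-\epsilon^2\rho^2\Gamma/16}. \qquad\blacksquare
$$

### C.6 Proof of Theorem 4.8

**Step 1: a bet for Gaussian covariates.** Let $Z_1,\ldots,Z_\Gamma$ be independent copies of $AX$, where $X\sim\mathcal N(0,1)$ and $A\mid X\sim\mathrm{Bernoulli}\{\pi(X)\}$. Then $\mathbb EZ_j=\rho\le(2\pi)^{-1/2}$, where $\pi$ in this bound is the usual constant. Set
$$
s=\rho/6,\qquad y_0=\rho^2\Gamma/24,\qquad y_j=y_{j-1}-s\tanh(y_{j-1})Z_j .
$$
Taylor's theorem gives
$$
\sinh^2(y-x)\le\sinh^2y-x\sinh2y+x^2e^{2|x|}\cosh2y .
$$
We have $\tanh y\,\sinh2y=2\sinh^2y$ and $\tanh^2y\,\cosh2y\le2\sinh^2y$. By Cauchy–Schwarz, $\mathbb E(Z_j^2e^{2s|Z_j|})\le\sqrt6\,e^{4s^2}\le3$. Therefore
$$
\mathbb E(\sinh^2y_j\mid y_{j-1})\le(1-2s\rho+6s^2)\sinh^2y_{j-1}=(1-\rho^2/6)\sinh^2y_{j-1}.
$$
Write $G=y_\Gamma/y_0=1-\sum_j\gamma_jZ_j$, where $\gamma_j=s\tanh(y_{j-1})/y_0$. Using $|y|\le|\sinh y|$ and $\sinh y_0\le y_0e^{y_0}$, we obtain
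$$
|\gamma_j|\le\frac4{\rho\Gamma},\qquad \mathbb EG^2\le e^{2y_0-\rho^2\Gamma/6}=e^{-\rho^2\Gamma/12}. \tag{5}
$$

**Step 2: the populations.** For each outcome time $t$, apply this recursion to $A_uX_u$ for $u=t-\Gamma+1,\ldots,t$. Denote its stakes by $\gamma_{u,t}$ and its final value by $G^{(t)}$.

For each $u$, let $\boldsymbol b_u=(b_{u,t})_t$ collect the at most $\Gamma$ random coefficients of $a_u$. Define a vector $\boldsymbol v_u$ with the same index set by
$$
v_{u,t}=-\sqrt\Gamma\,\tau\,(A_{t-\Gamma}-\tfrac12)\,\gamma_{u,t}.
$$
It depends only on covariates and treatments before time $u$. By (5), $\|\boldsymbol v_u\|^2\le4\tau^2/\rho^2=1$. Generate the covariates as
$$
X_u=\boldsymbol v_u^\top\boldsymbol b_u+(1-\|\boldsymbol v_u\|^2)^{1/2}\nu_u,
$$
where the $\nu_u$ are further independent standard normals. The pair $(\boldsymbol b_u,\nu_u)$ is independent of earlier covariates and treatments. Hence $X_u$ is standard normal and independent of them. The path therefore has the same law for both signs of $\tau$, and (5) applies to every $G^{(t)}$.

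**Step 3: the divergence.** The joint law of the coefficients and the path factorizes over $u$. Given the whole path, the $\boldsymbol b_u$ are thus independent with laws $\mathcal N(\boldsymbol v_uX_u,\ I-\boldsymbol v_u\boldsymbol v_u^\top)$. The outcome vector is conditionally Gaussian, with means
$$
\mu_t=\tau(A_{t-\Gamma}-\tfrac12)\Big(1-\sum_u\gamma_{u,t}A_uX_u\Big)=\tau(A_{t-\Gamma}-\tfrac12)\,G^{(t)} .
$$
Its conditional covariance satisfies $\Sigma\succeq I$, because of the independent errors $\epsilon_t$.

Changing the sign of $\tau$ negates each $\boldsymbol v_u$. It therefore negates $\boldsymbol\mu$ and leaves $\Sigma$ unchanged. The Kullback–Leibler divergence between the two laws of one subject's record is
$$
2\,\mathbb E(\boldsymbol\mu^\top\Sigma^{-1}\boldsymbol\mu)\le2\,\mathbb E\|\boldsymbol\mu\|^2\le\frac{T\rho^2}{8}e^{-\rho^2\Gamma/12}.
$$
Summing over the $n$ subjects and applying Pinsker's inequality proves the result. ∎
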